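# Permutation entropy without intervals of monotonicity, and the exact smoothness threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gutjahr and Keller proved that permutation entropy equals Kolmogorov–Sinai entropy for maps that are monotone on the atoms of a finite-entropy partition into intervals. We show that the atoms may be arbitrary Borel sets, that monotonicity may be replaced by an order rule with unbounded memory, and that the convergence holds pointwise. We also prove the equality for every $C^{1+\alpha}$ interval map and every invariant measure. For every non-Hölder modulus of continuity of the derivative, we construct an ergodic $C^1$ counterexample.

## 1. Introduction

Let $\Omega\subseteq\mathbb R$ be a Borel set, $T:\Omega\to\Omega$ a Borel map and $\mu$ an invariant probability measure. Write $x_i=T^ix$ and $S_nf=\sum_{i<n}f\circ T^i$.

The *$n$-pattern* of $x$ is the linear order on $\{0,\dots,n-1\}$ in which $i\prec j$ if $x_i<x_j$, or if $x_i=x_j$ and $i<j$. Let $\mathcal O_n$ be the partition of $\Omega$ by $n$-patterns.

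For countable partitions put $\mathcal P^{(n)}=\bigvee_{i<n}T^{-i}\mathcal P$, $I(\mathcal P)(x)=-\log\mu(\mathcal P(x))$ and $I(\mathcal P|\mathcal Q)=I(\mathcal P\vee\mathcal Q)-I(\mathcal Q)$. The integrals of these functions are $H(\mathcal P)$ and $H(\mathcal P|\mathcal Q)$. With $h(T)$ the Kolmogorov–Sinai entropy, we ask when
$$\lim_{n\to\infty}\tfrac1nH(\mathcal O_n)=h(T).\tag{E}$$

### Previous results

Bandt, G. Keller and Pompe [1] proved (E) for interval maps with finitely many continuous monotone branches. Gutjahr and K. Keller [4] proved it for aperiodic maps of compact sets that are monotone on the atoms of a countable partition $\mathcal M$ into **intervals** with $H(\mathcal M)<\infty$.

In [5] they relaxed monotonicity. For one fixed $m$, the order of $x,y$ must be determined by their $\mathcal M^{(m)}$-atoms and the orders of the pairs $T^ux,T^uy$ for $1\le u\le m$. The atoms of $\mathcal M$ must still be intervals up to null sets.

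Maga and Szepessy [6] recently showed that (E) can fail. For a generic continuous Lebesgue-preserving map, $H(\mathcal O_n)/n$ has lower limit $0=h(T)$ and upper limit $\infty$. They also built a discontinuous, non-ergodic, countably piecewise monotone map with $h(T)=0$ and $H(\mathcal O_n)/n\to\infty$.

### New results

An **order rule** consists of a countable Borel partition $\mathcal M=\{M_a\}$ of a set of full measure, finite nonempty sets $U_a\subset\{1,2,\dots\}$, and functions $\Phi_a$ such that
$$\operatorname{sgn}(x-y)=\Phi_a\big((\operatorname{sgn}(T^ux-T^uy))_{u\in U_a}\big)$$
whenever $x,y\in M_a$ and $T^ux\ne T^uy$ for all $u\in U_a$. Put $m_a=\max U_a$.

**Theorem 1.** *Suppose $T$ has an order rule with*
$$H(\mathcal M)<\infty,\qquad \sum_a\mu(M_a)\,(|U_a|+\log m_a)<\infty .$$
*Then (E) holds and $h(T)=h(T,\mathcal M)$. Moreover, $-\frac1n\log\mu(\mathcal O_n(x))$ converges almost everywhere and in $L^1$ to an invariant function with integral $h(T)$.*

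Neither compactness nor aperiodicity is assumed. The theorem covers the following cases.

* $T$ is weakly monotone on each atom of an **arbitrary Borel partition** of finite entropy. Take $U_a=\{1\}$. This contains the main theorem of [4].
* Some iterate $T^{m_a}$ is weakly monotone on $M_a$, with $H(\mathcal M)<\infty$ and $\sum\mu(M_a)\log m_a<\infty$. Take $U_a=\{m_a\}$.
* The condition from [5] holds. Use the partition $\mathcal M^{(m)}$ and $U_a=\{1,\dots,m\}$.

Recall that $\operatorname{Var}_p(g)=\sup\sum_i|g(t_{i+1})-g(t_i)|^p$, the supremum being over finite increasing sequences.

**Theorem 2.** *Let $T$ be a self-map of a compact interval that is an indefinite integral of a function $g$ with $\operatorname{Var}_p(g)<\infty$ for some $p\ge1$. Then (E) holds for every invariant probability measure. In particular this applies to every $C^{1+\alpha}$ map, $\alpha>0$, whatever its critical set.*

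**Theorem 3.** *Let $\omega:[0,\infty)\to[0,1]$ be continuous, concave and nondecreasing, with $\omega(0)=0$. Suppose there is no $\alpha>0$ with $\omega(t)=O(t^\alpha)$ as $t\to0$. Let $\varphi:[0,\infty)\to[0,\infty)$ be nondecreasing with $\varphi(t)=o(t)$ as $t\to\infty$.*

*Then there are a $C^1$ self-map $T$ of a compact interval, with $|T'(x)-T'(y)|\le C\omega(|x-y|)$, and an ergodic measure $\mu$ such that*
$$h(T)=0<\liminf_{n\to\infty} \tfrac1nH(\mathcal O_n).$$
*Moreover, $T$ has a countable partition $\mathcal M$ into intervals of monotonicity with $\int\varphi(I(\mathcal M))\,d\mu<\infty$.*

Thus (E) holds for all $C^{1,\omega}$ maps and all their invariant measures **if and only if** $\omega$ is bounded by a Hölder modulus. Also, the hypothesis $\int I(\mathcal M)\,d\mu<\infty$ in Theorem 1 cannot be replaced by any sublinear moment condition, even for ergodic $C^1$ systems.

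### An example outside the earlier criteria

Let $\lambda$ be Lebesgue measure. Split $[0,1]$ into Borel sets $A_+,A_-$, each meeting every interval in positive measure. Define homeomorphisms of $[0,1]$ by
$$f_+(x)=\frac{\lambda(A_+\cap[0,x])}{\lambda(A_+)},\qquad f_-(x)=\frac{\lambda(A_-\cap[x,1])}{\lambda(A_-)},$$
and let $T=f_\pm$ on $A_\pm$. For intervals $J$ and Borel sets $B$,
$$\lambda(J\cap A_\pm\cap T^{-1}B)=\lambda(A_\pm)\,\lambda(f_\pm(J)\cap B).$$
So $T$ preserves $\lambda$, its $\pm$-itinerary is i.i.d., and every cylinder meets every interval in positive measure. Theorem 1 gives (E), with value $H(\{A_+,A_-\})$.

Now fix $m$ and any countable partition into intervals. Let $x$ and $y$ have length-$m$ itineraries $(+,+,\dots,+)$ and $(-,+,\dots,+)$. Then $T^ux=f_+^u(x)$ and $T^uy=f_+^{u-1}f_-(y)$ for $1\le u\le m$. For $\xi$ in an open dense set, $f_+(\xi)\neq f_-(\xi)$, and $\xi$ and its images under these homeomorphisms are interior to intervals of the partition.

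For $x,y$ near such a $\xi$, the interval itineraries and the signs of $T^ux-T^uy$, $1\le u\le m$, are constant. Yet $x-y$ takes each sign with positive probability. So neither [4] nor [5] applies, even after removing a null set.

## 2. Preliminaries

Call a sequence of functions $f_n\ge0$ *negligible* if $f_n/n\to0$ almost everywhere and in $L^1$. Birkhoff's theorem gives the following criterion.

**(N)** Suppose that for every $\varepsilon>0$ there are $g\ge0$ with $\int g\,d\mu<\varepsilon$ and a negligible sequence $r_n$ such that $0\le f_n\le S_ng+r_n$ for all large $n$. Then $f_n$ is negligible.

For example, if $0\le f\in L^1$, then
$$\log n\cdot\#\{i<n:f(x_i)>\tfrac12\log n\}\quad\text{is negligible},\tag{1}$$
since it is at most $2S_n(f\mathbf 1_{f>t})$ once $n\ge e^{2t}$.

The next lemma is a standard coding inequality; compare Barron [2].

**Lemma 4.** *Let $\mathcal A_n,\mathcal B_n$ be countable partitions and let $K_n$ be constant on the atoms of $\mathcal A_n\vee\mathcal B_n$. Suppose that for every $B\in\mathcal B_n$,*
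$$\sum_{A\in\mathcal A_n:\ \mu(A\cap B)>0}e^{-K_n(A\cap B)}\le1.$$
*Then $(I(\mathcal A_n|\mathcal B_n)-K_n)^+$ is negligible.*

*Proof.* The hypothesis gives $\int e^{I(\mathcal A_n|\mathcal B_n)-K_n}d\mu\le1$. So the difference exceeds $t$ with probability at most $e^{-t}$. Its positive part therefore has integral at most $1$. By Borel–Cantelli it is almost surely at most $2\log n$ for large $n$. ∎

Let $\mathcal J$ be a partition of $\mathbb R$ into $q$ intervals. The $n$-pattern and the number of orbit points in each interval determine the $\mathcal J$-itinerary. Hence
$$\text{each atom of }\mathcal O_n\text{ meets at most }(n+1)^q\text{ atoms of }\mathcal J^{(n)}.\tag{2}$$
Intervals generate the Borel sets. So if $H(\mathcal P)<\infty$, we can choose such a $\mathcal J$ with $H(\mathcal P|\mathcal J)$ arbitrarily small.

**Lemma 5.** *If $H(\mathcal P)<\infty$, then $I(\mathcal P^{(n)}|\mathcal O_n)$ is negligible.*

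*Proof.* By (2), Lemma 4 applies with $\mathcal A_n=(\mathcal P\vee\mathcal J)^{(n)}$, $\mathcal B_n=\mathcal O_n$ and $K_n=q\log(n+1)+S_nI(\mathcal P|\mathcal J)$. Since $I(\mathcal P^{(n)}|\mathcal O_n)\le I(\mathcal A_n|\mathcal O_n)$, criterion (N) finishes the proof. ∎

Integrating recovers the known inequality
$$h(T)\le\liminf_n\tfrac1nH(\mathcal O_n).\tag{3}$$

## 3. Roughness of words

The proof in [4] propagates comparisons from $(i+1,j+1)$ to $(i,j)$, and we use this idea too. With interval atoms, the order of two points in different atoms is known from their labels. With Borel atoms it is not. The following quantity measures how thoroughly the labels are interleaved.

Let $w$ be a finite word. If a letter occurs $k\ge1$ times, its occurrences cut the rest of $w$ into $k+1$ possibly empty blocks, which we call the *gaps* of that letter. Define
$$\Psi(w)=\sum_{a\text{ occurring in }w}\ \sum_{\text{gaps }g\text{ of }a}\log(1+|g|).$$

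**Lemma 6.**

(a) *Inserting a letter never decreases $\Psi$. Fix a letter $a$ and one of its gaps, or the whole word if $a$ does not occur. If $w'$ ranges over the insertions of $a$ into that gap, then $\sum_{w'}e^{-2\Psi(w')}\le e^3e^{-2\Psi(w)}$.*

(b) *For $\beta>1$, a word of length $N$ has at most $e^{\beta\psi}\zeta(\beta)^N$ rearrangements with $\Psi\le\psi$, where $\zeta$ is the Riemann zeta function.*

(c) *The number of runs (maximal constant blocks) of $w$ is at most $1+2\Psi(w)$.*

(d) *In a word of length $N$, replacing one entry by a new letter increases $\Psi$ by at most $3\log N$.*

*Proof.* (a) Suppose the insertion splits the gap into parts of lengths $l$ and $r$. Gaps of other letters do not shrink. So $\Psi$ increases by at least
$$\log\frac{(l+1)(r+1)}{l+r+1}\ge\max\Big\{0,\ \log\frac{1+\min(l,r)}2\Big\}.$$
Now use $2\sum_{k\ge1}(2/k)^2<e^3$.

(b) For each occurrence of each letter, record the distance to the previous occurrence of that letter, or to position $0$ if there is none. Listed letter by letter, these $N$ positive integers $d_i$ determine the rearrangement, and $\prod d_i\le e^\psi$. The sum of $\prod d_i^{-\beta}$ over all $N$-tuples is $\zeta(\beta)^N$.

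(c) Each run except the last is followed by a nonempty gap of its letter, which contributes at least $\log2>1/2$.

(d) At most three new gaps appear, and each contributes at most $\log N$. ∎

**Lemma 7.** *Let $H(\mathcal P)<\infty$. Let $W_n(x)$ list the labels $\mathcal P(x_i)$, $i<n$, in the order $\prec$. Then $\Psi(W_n)$ is negligible.*

*Proof.* Fix a partition $\mathcal J$ into $q$ intervals. Let $n_J$ and $n_{PJ}$ count the $i<n$ with $x_i\in J$ and with $x_i\in P\cap J$. The points in $J$ occupy a block of $n_J$ consecutive positions of $W_n$.

If $n_{PJ}\ge1$, the $n_{PJ}-1$ distances between successive occurrences of $P$ in this block sum to at most $n_J-1$. Append the number $1$ and apply the AM–GM inequality. This shows that the corresponding gaps contribute at most $n_{PJ}\log(n_J/n_{PJ})$. Each occurring letter has at most $q+1$ other gaps.

Let $D_n$ be the number of distinct letters in $W_n$. By Gibbs' inequality,
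$$\begin{aligned}\Psi(W_n)&\le\sum_{P,J}n_{PJ}\log\frac{n_J}{n_{PJ}}+(q+1)D_n\log n\\&\le S_nI(\mathcal P|\mathcal J)+(q+1)D_n\log n .\end{aligned}$$
At most $\sqrt n$ atoms have measure at least $n^{-1/2}$, so
$$D_n\le\sqrt n+\#\{i<n:I(\mathcal P)(x_i)>\tfrac12\log n\}.$$
By (1), $D_n\log n$ is negligible. Apply (N). ∎

## 4. Proof of Theorem 1

### A counting estimate

Fix integers $L>b\ge1$ and an itinerary $(a_0,\dots,a_{n-1})$. Put $V=\{0,\dots,n-1\}$ and
$$E=\{i\in V:i+m_{a_i}\ge n\},\qquad E^*=\{i\in V:[i,i+L-1]\cap E\ne\emptyset\}.$$
Note that $n-1\in E$. Give each $i\notin E^*$ the *colour* $(a_i,\dots,a_{i+L-1})$. Give each $i\in E^*$ a colour of its own. Given an order on $W\subseteq V$, let $\Psi(W)$ be the value of $\Psi$ on the colours of $W$ listed in that order.

Define
$$G=\{i\in V:(i\bmod L)<b\}\ \cup\bigcup_{i\in V:\ m_{a_i}>b}\big((i+U_{a_i})\cap V\big).$$
The colours and the sets $E,E^*,G$ depend only on the itinerary.

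Let $\mathcal F$ be a family of linear orders on $V$. Below, "determined" means determined among the members of $\mathcal F$. Assume:

**(R)** If $i\ne j$ lie outside $E$ and $a_i=a_j=a$, then the comparison of $(i,j)$ is determined by the comparisons of $(i+u,j+u)$, $u\in U_a$.

**Proposition 8.** *For every $\varepsilon>0$ there is $C=C(\varepsilon,L)$ such that, for all integers $\psi\ge1$,*
$$\#\{\prec\ \in\mathcal F:\Psi(V)\le\psi\}\le\exp(3|G|+\varepsilon n+C\psi).$$

*Proof.* Let $R_0,\dots,R_{L-1}$ be the residue classes of $V$ modulo $L$, and let $G_c=G\cap R_c$. By Lemma 6(a), $\Psi(V)\le\psi$ implies $\Psi(W)\le\psi$ for every $W\subseteq V$. We recover the order first on each $G_c$, then on each $R_c$, and then on $V$.

*Claim. If distinct $i,j\in R_c$ have the same colour, their comparison is determined by the comparisons of the pairs $(i+t,j+t)\in G\times G$ with $t\ge1$.*

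Both $i$ and $j$ lie outside $E^*$. Choose $s\in\{1,\dots,L\}$ with $L\mid i+s$. We show by downward induction on $t=s-1,\dots,0$ that the stated data determine the comparison of $(i+t,j+t)$.

These two indices lie outside $E$ and have a common label $a$, so (R) applies. If $m_a>b$, all the pairs $(i+t+u,j+t+u)$ with $u\in U_a$ lie in $G\times G$. If $m_a\le b$, then for each $u\in U_a$ either $t+u<s$ or $s\le t+u<s+b$. In the first case induction applies, and in the second the pair lies in $G\times G$. This proves the claim.

*Step 1: the orders on the $G_c$.* Insert the elements of $G$ in decreasing order of time, each into the order of its own residue class. When $i$ is inserted, the claim determines its comparison with every element of its class and colour that is already present. So $i$ must go into one specified gap of its colour.

Apply Lemma 6(a) at each insertion. The sum of $\exp(-2\sum_c\Psi(G_c))$ over all tuples of orders arising from $\mathcal F$ is then at most $e^{3|G|}$. Hence the orders with $\Psi(V)\le\psi$ give at most $e^{3|G|+2L\psi}$ tuples.

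*Step 2: the orders on the $R_c$.* Fix such a tuple. By the claim, the order within each colour of $R_c$ is determined. So the order on $R_c$ is determined by its word of colours. By Lemma 6(b), there are at most $e^{\beta L\psi}\zeta(\beta)^n$ choices for these $L$ words.

*Step 3: the order on $V$.* By Lemma 6(c), the colour word of $V$ has at most $2\psi+1$ runs. For each $c$, specify how many elements of $R_c$ lie in the first run, the second run, and so on, padding with zeros. For any $\theta>0$, the number of choices is at most
$$\prod_c\binom{|R_c|+2\psi}{2\psi}\le(1+\theta)^n(1+1/\theta)^{2L\psi}.$$
The order on each $R_c$ is known, so these numbers tell us which run contains each element of $V$. This determines all comparisons between different runs.

Two distinct elements of one run have the same colour, so (R) applies to them. Downward induction on $\min(i,j)$ now determines the comparison of every pair $(i,j)$.

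Multiply the three bounds, choosing $\beta$ and $\theta$ with $(1+\theta)\zeta(\beta)\le e^\varepsilon$. ∎

### Completion of the proof

By Poincaré recurrence, almost every $x$ is periodic or has an infinite orbit. In both cases $T$ is injective on the orbit. We consider only such $x$, and only those whose orbits stay in $\bigcup_a M_a$.

Let $p(x)$ be the minimum of $n$ and the least period of $x$, the period being $\infty$ for an infinite orbit. Fix the itinerary of length $n$ and the value $p$. The resulting family of patterns satisfies (R). Indeed, if $p\mid i-j$ then $x_i=x_j$, and the tie is broken by time. Otherwise $x_{i+u}\ne x_{j+u}$ for all $u\ge0$, and the order rule applies.

Sum Proposition 8 over the $n$ values of $p$ and over $\psi\ge1$. Since $\sum_{\psi\ge1}e^{-\psi}<1$, Lemma 4 applies to $\mathcal A_n=\mathcal O_n$ and $\mathcal B_n=\mathcal M^{(n)}$ with
$$K_n=\log n+3|G|+\varepsilon n+(C+1)(\lfloor\Psi(V)\rfloor+1).$$

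We estimate the terms. First, $|E^*|\le L|E|$ and $|E|\le\sqrt n+\#\{i<n:m_{a_i}>\sqrt n\}$. Since $\log m_a$ is integrable, (1) shows that $|E^*|\log n$ is negligible. Lemma 7 for $\mathcal P=\mathcal M^{(L)}$, together with Lemma 6(d), then shows that $\Psi(V)$ is negligible.

Second, $|G|\le b(n/L+1)+S_ng_b$, where
$$g_b=\sum_{a:\ m_a>b}|U_a|\mathbf 1_{M_a}.$$
Consequently
$$I(\mathcal O_n|\mathcal M^{(n)})\le S_n(\varepsilon+3b/L+3g_b)+\text{a negligible sequence}.$$
By hypothesis $\int g_b\,d\mu\to0$ as $b\to\infty$. Choose $b$ large, then $L$ large, and $\varepsilon$ small. By (N), $I(\mathcal O_n|\mathcal M^{(n)})$ is negligible.

Now
$$I(\mathcal O_n)-I(\mathcal M^{(n)})=I(\mathcal O_n|\mathcal M^{(n)})-I(\mathcal M^{(n)}|\mathcal O_n),$$
so by Lemma 5 the absolute value of the left side is negligible.

The Shannon–McMillan–Breiman theorem for countable partitions of finite entropy [3] says that $I(\mathcal M^{(n)})/n$ converges almost everywhere and in $L^1$ to an invariant function with integral $h(T,\mathcal M)$. Hence $I(\mathcal O_n)/n$ has the same limit. Finally, (3) gives $h(T)\le h(T,\mathcal M)\le h(T)$. ∎

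## 5. Proof of Theorem 2

A measure may charge infinitely many periodic orbits. To handle these we need the following bound, which involves no monotonicity.

**Proposition 9.** *For each $\Lambda\ge1$ there is $C$ such that every $\Lambda$-Lipschitz self-map of a subset of $\mathbb R$ has at most $C^n$ patterns of length $n$.*

*Proof.* If $x_k=x_j$, $j<k$, is the first repetition in an orbit, then $(j,k)$ and the $k$-pattern determine all longer patterns. So it suffices to count patterns of distinct points $x_0,\dots,x_{n-1}$.

For $k\ge1$, let $d_k$ be the distance from $x_k$ to $\{x_0,\dots,x_{k-1}\}$, attained at $x_{j(k)}$. Put $e_k=\min_{1\le i\le k}d_i$. Since $j(k)+1\le k$,
$$d_{k+1}\le|x_{k+1}-x_{j(k)+1}|\le\Lambda d_k.\tag{4}$$

Call the components of $\mathbb R\setminus\{x_0,\dots,x_k\}$ the *cells* at stage $k$. A bounded cell of length $d$ has *level* $\lfloor-\log_2d\rfloor$. At most $2n$ levels occur over all stages. Number them increasingly $1,2,\dots$, and call this number the *rank* of the cell. Unbounded cells have rank $0$.

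Let $t_k$ be the rank of the stage-$k$ cell between $x_k$ and $x_{j(k)}$, and let $\kappa=\lceil\log_2\Lambda\rceil$. By (4), the sequence $t_k+\kappa k$ is nondecreasing. It is bounded by $(2+\kappa)n$. So there are at most $2^{(3+\kappa)n}$ possible sequences $(t_k)$.

At stage $k$, move from $x_{j(k)+1}$ towards $x_{k+1}$, counting the cells of rank at most $t_{k+1}$. The cell containing $x_{k+1}$ is one of these, say the $r_k$-th. Each counted cell has length at least $\frac12\max(d_{k+1},e_k)$. By (4) and $e_k\le d_k$,
$$r_k\le1+\frac{2\Lambda d_k}{\max(d_{k+1},e_k)}\le\frac{3\Lambda d_k}{\max(d_{k+1},e_k)}=3\Lambda\,\frac{d_k/e_k}{d_{k+1}/e_{k+1}}.$$
The product telescopes and $d_1=e_1$, so $\prod r_k\le(3\Lambda)^n$. Summing $\prod r_k^{-2}$ over all sequences shows that there are at most $(9\Lambda^2\zeta(2))^n$ possible sequences $(r_k)$.

Suppose we know the order at stage $k$, the ranks of its cells, and $j(k)$. Then $t_{k+1}$, $r_k$ and one bit for the direction locate the cell containing $x_{k+1}$. A second bit says which of its endpoints is $x_{j(k+1)}$. The shorter new cell has rank $t_{k+1}$. The longer has the rank of the old cell or one more, and a third bit decides which.

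Thus $(t_k)$, $(r_k)$ and at most $3n$ bits determine the pattern. ∎

*Proof of Theorem 2.* The function $g$ is bounded and has at most countably many discontinuities. In particular, $T$ is Lipschitz.

Atoms of $\mu$ are periodic points, with equal masses along each orbit. So the atomic and nonatomic parts of $\mu$ are invariant. The entropy $h(T)$ is affine in $\mu$, and $H(\mathcal O_n)$ is affine up to an error of at most $\log 2$. We may therefore treat the two parts separately.

*Atomic case.* Take a finite set $F$ with $\mu(F)>1-\varepsilon$. Proposition 9 gives
$$H(\mathcal O_n)\le\log(|F|+1)+\varepsilon n\log C.$$
Hence $H(\mathcal O_n)/n\to0$, and (3) gives (E).

*Nonatomic case.* The next two steps are in the spirit of Przytycki [8] and Mañé [7], respectively. We first show that
$$\int\log|g|\,d\mu\ge0.\tag{5}$$
Let $g_\eta(x)=\max\{\eta,\sup_{|y-x|<\eta}|g(y)|\}$, and suppose $\int\log g_\eta\,d\mu<0$. By Birkhoff's theorem there are $A\ge1$, $c>0$ and a set $Y$ of positive measure on which
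$$\prod_{i<k}g_\eta(x_i)\le Ae^{-ck}\qquad\text{for all }k\ge0.$$
We may assume $\operatorname{diam}Y<\eta/A$. For $x,y\in Y$, induction gives
$$|T^ky-T^kx|\le|y-x|\prod_{i<k}g_\eta(x_i)<\eta e^{-ck}.$$
By invariance, there are arbitrarily short intervals of measure at least $\mu(Y)$. This contradicts nonatomicity. So $\int\log g_\eta\,d\mu\ge0$ for every $\eta>0$. As $\eta\downarrow0$ we have $g_\eta\downarrow|g|$ almost everywhere, and (5) follows.

Let $\mathcal M=\{M_j\}$ consist of the components of the interiors of $\{g>0\}$ and $\{g<0\}$. By (5) these intervals cover almost every point, and $T$ is monotone on each. Put $s_j=\sup_{M_j}|g|$.

For all but at most one $j$, the right endpoint of $M_j$ is interior to the domain. Then $g$ vanishes or has the opposite sign at that endpoint, or at points arbitrarily close to its right. Given finitely many such $j$ and points $\xi_j\in M_j$, we can therefore find disjoint intervals $[\xi_j,y_j]$ with $|g(\xi_j)-g(y_j)|\ge|g(\xi_j)|$. Hence
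$$\sum_js_j^p\le Z:=\operatorname{Var}_p(g)+\sup|g|^p.$$
By Gibbs' inequality and (5),
$$H(\mathcal M)\le\sum_j\mu(M_j)\log\frac Z{s_j^p}\le\log Z-p\int\log|g|\,d\mu\le\log Z.$$
Theorem 1 now gives (E).

Finally, an $\alpha$-Hölder function has finite $1/\alpha$-variation, which gives the statement about $C^{1+\alpha}$ maps. ∎

## 6. Proof of Theorem 3

We realise a rewriting system by an interval map. Its recursion is of the familiar rank-two cutting-and-stacking type.

### Intervals and words

The symbols are $o$ and the pairs $(k,u)$ with $k\ge0$ and $1\le u\le N_k$. We call $k$ the level of $(k,u)$. The integers $N_k$ are chosen below.

Put $J_o=[0,1/4]$. Divide
$$J_k=[1-2^{-k-1},\ 1-3\cdot2^{-k-3}]$$
into $2N_k-1$ equal closed intervals, of length $\ell_k=2^{-k-3}/(2N_k-1)$. The first, third, and so on are $J_{(k,1)},\dots,J_{(k,N_k)}$.

For a symbol $s$, let $f_s:[0,1]\to J_s$ be the increasing affine bijection. For a word $v=s_1\cdots s_r$, put $f_v=f_{s_1}\circ\dots\circ f_{s_r}$ and $[v]=f_v([0,1])$.

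We define words $w_k$ and integers $\tau_k$ recursively, and write $\lambda_k$ for the length of the interval $[w_k]$. Start with $w_0=w_1=o$ and $N_0=N_1=\tau_0=\tau_1=2$.

For $k\ge2$, put $D=N_{k-1}^2$. Let $u_1u_2\dots$ be a periodic de Bruijn sequence of order $D$ over $\{1,\dots,N_{k-2}\}$. It has period $N_{k-2}^D$, and each word of length $D$ starts exactly once per period. For an integer $r\ge1$, set
$$p_k=r\tau_{k-2}N_{k-2}^D,\qquad q_k=r\tau_{k-1}N_{k-2}^D,\qquad\tau_k=p_k\tau_{k-1}+q_k\tau_{k-2},$$
$$w_k=w_{k-1}\,(k-1,1)^{p_k-1}\,(k-2,u_1)\cdots(k-2,u_{q_k}).$$
The two summands of $\tau_k$ are equal.

To choose $r$ and $N_k$, put $\delta=2^{-k}$. By hypothesis there are arbitrarily small $t>0$ with $\omega(t)\ge t^\delta$. For such a $t$, take $N_k$ maximal with $\ell_k\ge t$, and $r$ minimal with $\lambda_k\le t^{1+\delta}$.

Both $\log(1/\lambda_k)$ and $\tau_k$ are increasing affine functions of $r$. So, as $t\to0$ with the earlier choices fixed,
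$$\log N_k=\log\tfrac1t+O(1),\qquad\log\tfrac1{\lambda_k}=(1+\delta)\log\tfrac1t+O(1),\qquad\tau_k\asymp\log\tfrac1t .$$
Take $t$ small enough that $N_k>N_{k-1}$ and
$$\lambda_k\le\ell_k\omega(\ell_k),\qquad\log N_k\ge(1-2^{-k})\log\tfrac1{\lambda_k},\qquad\varphi(\log(8\tau_kN_k))\le2^{-k}\tau_k.\tag{6}$$

Since $\lambda_j,\ell_j\le1/N_j$ for all $j$, we have $\lambda_k\le N_{k-1}^{-p_k}N_{k-2}^{-q_k}$. So $\gamma_k=(\log N_k)/\tau_k$ satisfies $\gamma_k\ge(1-2^{-k})\min(\gamma_{k-1},\gamma_{k-2})$. Hence there is $\gamma>0$ with
$$\log N_k\ge\gamma\tau_k\qquad\text{for all }k.\tag{7}$$

### The map

The intervals $[w_k]$ are nested and shrink to a point $z$. Define
$$T=f_o^{-1}\text{ on }J_o,\qquad T=f_{w_k}\circ f_{(k,u)}^{-1}\text{ on }J_{(k,u)},\qquad T=z\text{ on }[1,\infty).$$
Between consecutive symbol intervals, use the polynomial of degree at most three that matches the values and slopes at both ends. Put $T(x)=4x(1+x)^2$ on $[-1,0]$ and $T=0$ on $(-\infty,-1]$.

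For $k\ge2$, consider a polynomial piece inside $J_k$ or between $J_k$ and $J_{k+1}$, and let $d\ge\ell_k$ be its length. By (6), its endpoint slopes lie in $[0,\omega(d)]$. Its endpoint values lie in $[w_k]$, so they differ by at most $d\,\omega(d)$. Rescaling gives, with an absolute constant $C$,
$$|T'|\le C\omega(d),\qquad|T''|\le C\omega(d)/d\tag{8}$$
on that piece. In particular $T(x)\to z$ and $T'(x)\to0$ as $x\uparrow1$, so $T$ is $C^1$.

Within one such piece, (8) and concavity give $|T'(x)-T'(y)|\le C\omega(|x-y|)$. If $7/8\le x<y<1$ lie in different pieces, let $x'\le y'$ be the first and last endpoints of pieces in $[x,y]$. The preceding bound applies on $[x,x']$ and $[y',y]$. If $x'<y'$, each of these two points lies in a piece of length at most $y-x$, so $|T'(x')|,|T'(y')|\le C\omega(y-x)$.

To the left of $7/8$ the derivative is Lipschitz. Thus $T'$ has modulus of continuity $O(\omega)$. The map $T$ is bounded, and we restrict it to a compact interval containing its range and $[-1,1]$. The symbol intervals, the point $1$, and a finite subdivision of each remaining piece form a countable partition $\mathcal M$ into intervals of monotonicity.

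### The dynamics

By construction, $T\circ f_{ov}=f_v$ and $T\circ f_{(k,u)v}=f_{w_kv}$. So $T$ deletes a leading $o$ and replaces a leading $(k,u)$ by $w_k$.

Give $o$ *duration* $1$ and $(k,u)$ duration $\tau_k$, and extend additively to words. Then $w_k$ has duration $\tau_k-1$, so each rewriting lowers the duration by exactly one. Rewriting $w_k$ involves only $o$ and symbols of level below $k$. The set
$$J_k^+=\{1\}\cup\bigcup_{j\ge k}\bigcup_uJ_{(j,u)}$$
is mapped into $[w_k]$. Therefore
$$\text{successive visits of any orbit to }J_k^+\text{ are at least }\tau_k\text{ apart}.\tag{9}$$

Let $X$ be the closure of the orbit of $1$, and let $\mu$ be any ergodic measure on $X$. Note that $X\subseteq J_o\cup J_0^+$.

Call a time interval $[j,j+\tau_k)$ a *$k$-block* if $T^{j+1}(1)\in[w_k]$. By the rewriting rule, a $k$-block with $k\ge2$ consists of $p_k$ consecutive $(k-1)$-blocks followed by $q_k$ consecutive $(k-2)$-blocks. At the start of the $i$-th of the latter, the orbit is in $J_{(k-2,u_i)}$.

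The interval $[0,\tau_K)$ is a $K$-block for every $K$. So for each $k$, arbitrarily long initial segments of time are tiled by $k$-blocks and $(k+1)$-blocks.

### Zero entropy

Fix $\varepsilon>0$. Only finitely many words $v$ have $[v]$ of length at least $\varepsilon$. Let the integer $R$ exceed all their durations. At position $i$ of a $k$-block, where $1\le i\le\tau_k-R$, the orbit lies in an interval of length less than $\varepsilon$ that depends only on $k$ and $i$. At most $R$ positions of the block remain.

An orbit segment of length $n$ meets at most $n/\tau_k+2$ blocks of a tiling by $k$-blocks and $(k+1)$-blocks. It is described to accuracy $\varepsilon$ by its offset in the first block, the block types, and approximate values at the remaining positions. This gives at most
$$\tau_{k+1}\big(2\lceil1/\varepsilon\rceil^R\big)^{n/\tau_k+2}$$
descriptions. Since $k$ is arbitrary and the orbit is dense in $X$, the map $T|_X$ has zero topological entropy. Hence $h(T)=0$ for $\mu$.

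### Positive permutation entropy

For $1\le d\le N_{k+1}^2$ and $v\in\{1,\dots,N_k\}^d$, consider the closed set
$$F_v=\{x:T^{(i-1)\tau_k}x\in J_{(k,v_i)}\text{ for }1\le i\le d\}.$$
We claim that
$$\mu(F_v)\ge\frac1{8\tau_kN_k^d}.\tag{10}$$

A $(k+2)$-block has length $2q_{k+2}\tau_k$. The $k$-blocks in its second half run through a whole number, at least two, of periods of a de Bruijn sequence of order $N_{k+1}^2$. Count the occurrences of $v$ that start before the last period. This shows that the orbit visits $F_v$ at least $\frac12q_{k+2}N_k^{-d}$ times during the block.

Half of every $(k+3)$-block consists of $(k+2)$-blocks. So disjoint $(k+2)$-blocks cover at least half of any orbit segment, up to a bounded error.

Approximating a generic point of $\mu$ by points of the orbit shows that $\mu$ is a weak limit of empirical measures of longer and longer orbit segments. Since $F_v$ is closed, (10) follows.

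For large $n$, choose $k$ with $N_k^2\le n<N_{k+1}^2$, and put $d=\lfloor n/\tau_k\rfloor$. Let $\mathcal J$ consist of the intervals $J_{(k,u)}$ and the $N_k+1$ complementary intervals.

By (9), the $\tau_kN_k^d$ sets $T^{-i}F_v$, $0\le i<\tau_k$, are disjoint. They are unions of atoms of $\mathcal J^{(n)}$. By (10), their masses dominate one eighth of the uniform distribution on them. Concavity of entropy and (7) give
$$H(\mathcal J^{(n)})\ge\tfrac18d\log N_k\ge\tfrac\gamma8(n-\tau_k).$$
By (2),
$$H(\mathcal O_n)\ge\tfrac\gamma8(n-\tau_k)-(2N_k+1)\log(n+1).$$
Here $N_k\le\sqrt n$, and $\tau_k=O(\log n)$ by (7). Thus $\liminf_n H(\mathcal O_n)/n\ge\gamma/8>0$.

### The moment condition

By (9), $\mu(\{1\})=0$ and $\sum_u\mu(J_{(k,u)})\le1/\tau_k$. By (10) with $d=1$, and by (6), for $k\ge2$ we have
$$\sum_u\mu(J_{(k,u)})\,\varphi\big(-\log\mu(J_{(k,u)})\big)\le\frac{\varphi(\log(8\tau_kN_k))}{\tau_k}\le2^{-k}.$$
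Only finitely many other atoms of $\mathcal M$ have positive measure. So $\int\varphi(I(\mathcal M))\,d\mu<\infty$. ∎
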